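\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\Pac}{P_{\rm a.c.}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title{\bf Sharp conditions on the potential in dispersive estimates \\
for a discrete Schr\"odinger equation in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the operator $H=-\Delta+V$ on $\Z$, the dispersive estimate
$$
\|e^{itH}\Pac(H)\|_{l^1\to l^\infty}\lesssim t^{-1/3}
$$
is known when $\sum|nV_n|<\infty$. We prove it for potentials whose first moment diverges.
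It holds with no spectral assumption if $|V_n|\le\frac{7}{36}n^{-2}$ up to a term with finite
first moment, and the constant $\frac{7}{36}$ cannot be increased. If
$V_n={\rm O}(n^{-2}\log^\alpha|n|)$ with $\alpha<2$, it holds for $-\Delta+gV$ for all $g$
outside a set of Hausdorff dimension zero, whereas for $\alpha>2$ it can fail for every $g\ne0$.
In addition, for non-resonant potentials we obtain
$$
\|e^{itH}\Pac(H)\|_{l^2_\sigma\to l^2_{-\sigma}}\lesssim t^{-3/2},\qquad \sigma>\tfrac32,
$$
under the condition $\sum|n|^{7/6}|V_n|<\infty$ in place of a finite second moment.
The exponent $\frac76$ cannot be lowered.
\end{abstract}

\section{Introduction}

We study the unitary group generated by the discrete Schr\"odinger operator
\begin{equation}
\label{H}
(H\phi)_n=((-\Delta+V)\phi)_n=-(\phi_{n+1}+\phi_{n-1}-2\phi_n)+V_n\phi_n,\qquad n\in\Z,
\end{equation}
with a real potential $V\in l^1$. Put $\jb n=1+|n|$ and let $l^p_\sigma$ be the space with the norm
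$\|\jb n^\sigma u_n\|_{l^p}$. We write $B(\sigma,\sigma')$ for the bounded operators from
$l^2_\sigma$ to $l^2_{\sigma'}$ and $B(1,\infty)$ for those from $l^1$ to $l^\infty$, so that the norm
in $B(1,\infty)$ is the supremum of the moduli of the matrix entries. With $\Pac(H)$ denoting the
projection to the absolutely continuous subspace, the two estimates of interest are
\begin{align}
\|e^{itH}\Pac(H)\|_{B(1,\infty)}&\le Ct^{-1/3}, \label{global}\\
\|e^{itH}\Pac(H)\|_{B(\sigma,-\sigma)}&\le Ct^{-3/2}. \label{local}
\end{align}
The second one concerns \emph{non-resonant} potentials, for which the equations $H\psi=0$ and
$H\psi=4\psi$ have no nonzero bounded solutions.

For $V=0$, the estimate (\ref{global}) and its sharpness are found in the work of Stefanov and
Kevrekidis \cite{SK}. Komech, Kopylova and Kunze \cite{KKK} proved (\ref{local}) for finitely supported
potentials. Pelinovsky and Stefanov \cite{PS} obtained both estimates for non-resonant $V\in l^1_s$ with
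$s>4$ and $\sigma>\frac52$. Cuccagna and Tarulli \cite{CT} proved (\ref{global}) for non-resonant
$V\in l^1_1$ and for all $V\in l^1_2$. The strongest results known to us are due to Egorova, Kopylova and
Teschl \cite{EKT}: the estimate (\ref{global}) holds for all $V\in l^1_1$, and (\ref{local}) holds for
non-resonant $V\in l^1_2$ and $\sigma>\frac32$. The later extensions to Jacobi operators \cite{EHT} and to
matrix potentials \cite{BFGN} also require at least a finite first moment. In the continuous case, this
condition goes back to Goldberg and Schlag \cite{GS}. Slower decay has been treated there for potentials of
special form, such as an exact inverse square and its short-range perturbations \cite{KT,KTT,Wang}, or
smooth negative Coulomb-like potentials \cite{HT}.

Our goal is to find out how much decay of $V$ the two estimates require when nothing is assumed about the
sign, the smoothness or the asymptotic form of $V$. For (\ref{global}) we use two classes of potentials.
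In the first one, the first moment diverges at most logarithmically: for some $B\ge0$ and both signs,
\begin{equation}
\label{classA}
\sum_{M<n\le N}n|V_{\pm n}|\le c\log\frac NM+B\qquad\mbox{for all integers } 1\le M\le N.
\end{equation}
The case $c=0$ is exactly $V\in l^1_1$. The second class is larger and has no smallness condition:
\begin{equation}
\label{classB}
\sum_{|n|>N}|V_n|\le B\,\frac{\log^\alpha N}{N}\qquad\mbox{for all } N\ge2.
\end{equation}
We prove (\ref{global}) for every potential satisfying (\ref{classA}) with $c\le\frac7{36}$, and we find the
optimal slower rate for $\frac7{36}<c<\frac34$ (Theorem \ref{thA}). Under (\ref{classB}) with $\alpha<2$, we
prove (\ref{global}) for all coupling constants outside a set of Hausdorff dimension zero
(Theorem \ref{thB}). We also prove (\ref{local}) for non-resonant $V\in l^1_{7/6}$ (Theorem \ref{thC}).
Counterexamples exist for every $c>\frac7{36}$, for every $\alpha>2$, and in every $l^1_s$ with $s<\frac76$
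(Theorems \ref{exA}--\ref{exC}). The borderline value $\alpha=2$ is not settled here.

When the first moment is infinite, the Jost solutions can be unbounded at the spectral edges, so they do
not belong to the Wiener algebra used in \cite{CT,EKT,GS}. However, the rate $t^{-1/3}$ is produced by the
middle of the spectrum, while the edges of the free operator contribute only $t^{-1/2}$. This leaves room for
a singularity of the Jost solutions, which we control on dyadic intervals of the spectral parameter.

The paper is organized as follows. Section 2 collects standard properties of the Jost solutions.
Section 3 gives bounds on the resolvent near the spectral edges. These bounds are converted into estimates
in $B(1,\infty)$ in Section 4. Weighted estimates are proved in Section 5, and the counterexamples are
constructed in Section 6. Appendices A and B contain lemmas on finite Dirichlet problems and on oscillatory
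integrals.

\section{Properties of the Jost solutions}

Let $V\in l^1$ and $\om=\om(\theta)=2-2\cos\theta$. The Jost solutions of $H\psi=\om\psi$ have the form
$\psi^\pm_n=e^{\pm in\theta}f^\pm_n$ with $f^\pm_n\to1$ as $n\to\pm\infty$. The sequence $f^+$ is the bounded
solution of
\begin{equation}
\label{volterra}
f^+_n=1+\sum_{m>n}D_{m-n}(\theta)V_mf^+_m,\qquad
D_k(\theta)=\frac{e^{2ik\theta}-1}{2i\sin\theta}=\sum_{l=1}^ke^{i(2l-1)\theta},
\end{equation}
and $f^-$ solves the reflected equation. Since $|D_k|\le\min(k,|\sin\theta|^{-1})$, the iterations of
(\ref{volterra}) converge locally uniformly for $0<\re\theta<\pi$, $\im\theta\ge0$. We list the properties
needed below for $\theta\in(0,\pi)$. They are standard, see Sections 3 and 4 in \cite{EKT}.

\begin{enumerate}
\item The Wronskian of two solutions does not depend on $n$. In particular,
\begin{equation}
\label{flux}
\im\big(\overline{\psi^\pm_n}\,\psi^\pm_{n\pm1}\big)=\sin\theta,
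\end{equation}
so $\psi^\pm_n$ never vanishes. Put $W=\psi^+_n\psi^-_{n+1}-\psi^+_{n+1}\psi^-_n$. Expanding $\psi^-$ in the
basis $\overline{\psi^+},\psi^+$ and using (\ref{flux}), we get
\begin{equation}
\label{scat}
\psi^-=a\overline{\psi^+}+b\psi^+,\qquad W=-2ia\sin\theta,\qquad |a|^2=1+|b|^2.
\end{equation}
The roles of $\psi^+$ and $\psi^-$ can be exchanged. Hence $|W|\ge2\sin\theta$ and
$|\psi^\mp_n|\le|W||\psi^\pm_n|/\sin\theta$.

\item The entries of $(H-\lambda)^{-1}$ extend continuously from $\im\lambda>0$ to $\lambda=\om\in(0,4)$, with
the boundary values
\begin{equation}
\label{green}
G_{n,m}(\theta)=G_{m,n}(\theta)=\frac{\psi^+_n\psi^-_m}{W},\qquad n\ge m.
\end{equation}
Thus the spectrum in $(0,4)$ is purely absolutely continuous. The spectrum outside $[0,4]$ is discrete, so
$\Pac(H)$ is the spectral projection of the open interval $(0,4)$, and
\begin{equation}
\label{stone}
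[e^{itH}\Pac(H)]_{n,m}=\frac2\pi\int_0^\pi e^{it\om(\theta)}\im G_{n,m}(\theta)\sin\theta\,d\theta.
\end{equation}

\item Let $\rho_n=|\psi^+_n|$ for $n\ge0$ and $\rho_n=|\psi^-_n|$ for $n<0$. By (\ref{green}) and the two
inequalities in property 1,
\begin{equation}
\label{Grho}
|G_{n,m}|\le\frac{\rho_n\rho_m}{\sin\theta},\qquad n,m\in\Z.
\end{equation}

\item Fix $N\ge1$ and put $\mu_\pm=\psi^\pm_{\pm(N+1)}/\psi^\pm_{\pm N}$. For $|m|\le N$ we have
$G_{\pm(N+1),m}=\mu_\pm G_{\pm N,m}$. Therefore,
\begin{equation}
\label{finite}
(G_{n,m})_{|n|,|m|\le N}=\big(H_{[-N,N]}-\om-\mu_+\Pi_N-\mu_-\Pi_{-N}\big)^{-1},
\end{equation}
where $H_{[-N,N]}$ is the corresponding submatrix of $H$ and $\Pi_n$ is the projection to the site $n$.
By (\ref{flux}), $\im\mu_\pm=|\psi^\pm_{\pm N}|^{-2}\sin\theta$. Subtracting from (\ref{finite}) its complex
conjugate, we find
\begin{equation}
\label{density}
\im G_{n,m}=\sum_\pm(\im\mu_\pm)\,G_{n,\pm N}\overline{G_{\pm N,m}}
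=\frac{\sin\theta}{|W|^2}\Big(\psi^+_n\overline{\psi^+_m}+\psi^-_n\overline{\psi^-_m}\Big).
\end{equation}

\item If $(Ju)_n=(-1)^nu_n$, then $J(-\Delta+V)J=4-(-\Delta-V)$. All hypotheses in Sections 3 and 4 are
invariant under $V\mapsto-V$, so in these sections it suffices to treat the part $\theta\le\frac\pi2$ of the
integral (\ref{stone}). They are also invariant under $n\mapsto-n$, so every bound on $\psi^+_n$ has a
counterpart for $\psi^-_{-n}$.
\end{enumerate}

\section{Resolvent bounds at the spectral edges}

We divide $(0,\frac\pi2]$ into the intervals
$$
I_L=\Big[\frac\pi{2L},\frac\pi L\Big],\qquad L=2,4,8,\dots,
$$
on which $L^{-1}\le\sin\theta\le\pi L^{-1}$. Constants $C$ may depend on $V$ but not on $L$, $\theta$, $t$ or
the lattice sites. An integer $N\ge L$ is called a \emph{cutoff} for $L$ if
\begin{equation}
\label{cutoff}
L\sum_{|m|>N}\Big(\frac{|m|}N\Big)^{3/4}|V_m|\le\frac14.
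\end{equation}
In this case, (\ref{volterra}) gives
\begin{equation}
\label{far}
|f^+_n|\le\tfrac43,\qquad|f^+_n-1|\le\tfrac13,\qquad n\ge N,\quad\theta\in I_L.
\end{equation}
For $n<N$, Gronwall's inequality under (\ref{classA}) would give the growth $(N/n)^c$. The next lemma uses a
Riccati substitution to replace $c$ by the smaller exponent $\beta\ge0$ defined by $\beta(\beta+1)=c$.

\begin{lemma}
\label{growth}
Let $N$ be a cutoff for $L$. For $\theta\in I_L$, $1\le n\le N$ and every $\beta\ge0$,
\begin{equation}
\label{growthbound}
|\psi^+_n|\le\frac43\exp\left(\frac1{1+2\beta}\Big[\sum_{n<m\le N}m|V_m|
+\beta^2\Big(1+\log\frac Nn\Big)\Big]\right).
\end{equation}
\end{lemma}

\begin{proof}
In (\ref{volterra}), we use $|D_{m-n}|\le L$ and (\ref{far}) for $m>N$, and $|D_{m-n}|\le m-n$ for $m\le N$.
This gives $|f^+_n|\le\frac43+\sum_{n<m\le N}(m-n)|V_m||f^+_m|$. By downward induction,
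$|f^+_n|\le\frac43y_n$, where
$$
y_n=1+\sum_{n<m\le N}(m-n)|V_m|y_m.
$$
The sequence $y$ is non-increasing, $y_N=y_{N+1}=1$, and $y_{m-1}+y_{m+1}-2y_m=|V_m|y_m$ for $m\le N$.
Put $s_k=\log(y_k/y_{k+1})\ge0$. Then $s_N=0$ and $|V_m|=(e^{s_{m-1}}-1)+(e^{-s_m}-1)$. We multiply by $m$, sum
over $n<m\le N$, and add the non-positive term $n(e^{-s_n}-1)$ to the right side:
\begin{align*}
\sum_{n<m\le N}m|V_m|&\ge\sum_{k=n}^{N-1}\big[(e^{s_k}-1)+2k(\cosh s_k-1)\big]\\
&\ge\sum_{k=n}^{N-1}(s_k+ks_k^2)\ge\sum_{k=n}^{N-1}\Big((1+2\beta)s_k-\frac{\beta^2}k\Big).
\end{align*}
The last step is the inequality $(ks_k-\beta)^2\ge0$. Since $\sum_{k=n}^{N-1}s_k=\log y_n$ and
$\sum_{k=n}^{N-1}k^{-1}\le1+\log(N/n)$, the bound (\ref{growthbound}) follows.
\end{proof}

\begin{lemma}
\label{resA}
Assume (\ref{classA}) with $c=\beta(\beta+1)$, $\beta\ge0$. There is an integer $N_0$ such that, for every $L$,
the number $N=N_0L$ is a cutoff and
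$$
|G_{n,m}(\theta)|\le CL\Big(\frac N{\jb n}\Big)^\beta\Big(\frac N{\jb m}\Big)^\beta,
\qquad|n|,|m|\le N,\quad\theta\in I_L.
$$
\end{lemma}

\begin{proof}
By (\ref{classA}), $\sum_{M<|m|\le2M}|V_m|\le C/M$. Summing over $M=2^kN$, $k\ge0$, we see that the left side of
(\ref{cutoff}) is at most $CL/N$. This determines $N_0$. Since $(c+\beta^2)/(1+2\beta)=\beta$,
Lemma \ref{growth} gives $\rho_n\le C(N/\jb n)^\beta$ for $1\le|n|\le N$. The same holds for $n=0$ because
$|\psi^+_0|\le(2+|V_1|)|\psi^+_1|+|\psi^+_2|$. It remains to apply (\ref{Grho}).
\end{proof}

For larger potentials, Lemma \ref{growth} is useful only when $n$ is not much smaller than $L$. The remaining
sites will be controlled by a condition which says that long finite pieces of $H$ are not too close to having
an eigenvalue at a spectral edge. Let $\Delta_M$ be the Laplacian on $\{|n|<M\}$ with zero boundary values at
$\pm M$, and put
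$$
\Gamma_M(V)=\{g\in\R:\ 0\mbox{ or }4\mbox{ is an eigenvalue of }-\Delta_M+gV\}.
$$
Conjugation by $J$ shows that $\Gamma_M(-V)=\Gamma_M(V)$.

\begin{definition}
\label{regular}
A potential $V$ is called regular if there is $p>0$ such that $\Gamma_{2^j}(V)$ does not meet the interval
$(1-j^{-p},1+j^{-p})$ for all sufficiently large integers $j$.
\end{definition}

\begin{remark}
Lemma \ref{dirichlet} in Appendix A shows that, under (\ref{classB}) with $\alpha<2$, the potential $gV$ is
regular for all $g\in\R$ outside a set of Hausdorff dimension zero.
\end{remark}

\begin{lemma}
\label{resB}
Assume that $V$ is regular and satisfies (\ref{classB}) with $0\le\alpha<2$, and fix $\ve>0$. There is
$C_\ve$ such that every $L$ has a cutoff $N\le C_\ve L^{1+\ve}$ and
$$
|G_{n,m}(\theta)|\le C_\ve L^{1+\ve},\qquad n,m\in\Z,\quad\theta\in I_L.
$$
\end{lemma}

\begin{proof}
By (\ref{classB}) and a dyadic summation, the left side of (\ref{cutoff}) is at most $CLN^{-1}\log^2N$. Thus
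every $L$ has a cutoff, and $N=\lceil L\log^3L\rceil$ is one for large $L$. For each fixed $L$, the numbers
$\rho_n$ are bounded uniformly in $n\in\Z$ and $\theta\in I_L$. By (\ref{Grho}), we may therefore assume that
$L$ is large.

Take $p$ from Definition \ref{regular}, and let $M=2^j$ be the largest power of two with $M\le L(\log L)^{-p}$.
Then $\log(N/M)\le C\log\log L$, so (\ref{classB}) gives
$$
\sum_{M<|m|\le N}|m||V_m|\le C(\log L)^\alpha\log\log L.
$$
We apply Lemma \ref{growth} with $\beta=(\log L)^{\alpha/2}$ for $M\le|n|\le N$, and (\ref{far}) for $|n|>N$.
Since $\alpha<2$,
$$
\rho_n\le\exp\big(C(\log L)^{\alpha/2}\log\log L\big)=L^{{\rm o}(1)},\qquad|n|\ge M.
$$
By (\ref{Grho}), we have $|G_{n,m}|\le L^{1+{\rm o}(1)}$ if $|n|\ge M$ and $|m|\ge M$.

We now turn to the sites $|n|<M$. By Lemma \ref{dirichlet}, the entries of $(-\Delta_M+V)^{-1}$ are bounded by
$2j^pM$, so the norm of this matrix in $l^\infty$ is at most $4j^pM^2$. For $\theta\in I_L$ and large $L$,
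$$
4j^pM^2\om\le4\pi^2j^p(\log L)^{-2p}\le\tfrac12.
$$
By the Neumann series, $Q=(-\Delta_M+V-\om)^{-1}$ exists and $|Q_{n,m}|\le4j^pM$. Let $\phi^\pm$ solve
$(H-\om)\phi^\pm=0$ on $|n|<M$ with $\phi^\pm_{\pm M}=1$ and $\phi^\pm_{\mp M}=0$. Put
$\eta_n=\max(0,2n/M-1)$. Then $\phi^+=\eta-Q(H-\om)\eta$ on $|n|<M$, and
$$
\sum_{|n|<M}|((H-\om)\eta)_n|\le\frac2M+\sum_{n>M/2}|V_n|+\om M\le\frac{C\log^2L}M.
$$
Hence $|\phi^+_n|\le C(\log L)^{p+2}$, and the same holds for $\phi^-$. Uniqueness for the Dirichlet problem gives
\begin{equation}
\label{poisson}
G_{n,m}=Q_{n,m}+\phi^+_nG_{M,m}+\phi^-_nG_{-M,m},\qquad|n|<M,\quad m\in\Z,
\end{equation}
where $Q_{n,m}=0$ for $|m|\ge M$. This formula first extends the bound $L^{1+{\rm o}(1)}$ to $|n|<M\le|m|$.
By the symmetry of $G$, the bound then holds for $|m|<M\le|n|$. A second use of (\ref{poisson}) extends it to
$|n|,|m|<M$.
\end{proof}

\section{Dispersive estimates}

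We can now state the two results on the decay in $B(1,\infty)$.

\begin{theorem}
\label{thA}
Assume that $V$ satisfies (\ref{classA}) with $0\le c<\frac34$, and put
$$
\gamma(c)=\min\Big(\frac13,\ 1-\sqrt{c+\tfrac14}\Big).
$$
There is a constant $C$ such that, for all $t>0$,
\begin{equation}
\label{mainA}
\|e^{itH}\Pac(H)\|_{B(1,\infty)}\le Ct^{-\gamma(c)}.
\end{equation}
In particular, the estimate (\ref{global}) holds whenever $c\le\frac7{36}$.
\end{theorem}

\begin{theorem}
\label{thB}
Assume that $V$ satisfies (\ref{classB}) with $0\le\alpha<2$. If $V$ is regular, then (\ref{global}) holds for all
$t>0$. Whether or not $V$ is regular, (\ref{global}) holds for $-\Delta+gV$, with $C$ depending on $g$, for all
$g\in\R$ outside a set of Hausdorff dimension zero.
\end{theorem}

To prove both theorems, let $U_L(t)$ be the operator whose entries are given by the integral (\ref{stone})
restricted to $I_L$. For functions on $I_L$, we use the submultiplicative norm
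$$
\|F\|_L=\sup_\theta|F(\theta)|+\sup_{\theta\ne\theta'}\frac{|F(\theta)-F(\theta')|}{(L|\theta-\theta'|)^{3/4}}.
$$
Put $\kappa_2(t)=t^{-1/3}$ and $\kappa_L(t)=\min(L^{-1},t^{-1/2})$ for $L\ge4$. The following lemma shows that
a bound on the size of the resolvent already provides the smoothness in $\theta$ which is needed for dispersion.

\begin{lemma}
\label{block}
Let $N$ be a cutoff for $L$. Assume that numbers $w_n\ge1$ satisfy $|G_{n,m}(\theta)|\le Lw_nw_m$ for
$|n|,|m|\le N$ and $\theta\in I_L$. Put
$$
w_*=\max_{|n|\le N}w_n,\qquad\Lambda=w_N^2+w_{-N}^2+\frac1L\sum_{|n|\le N}w_n^2.
$$
Then $\|U_L(t)\|_{B(1,\infty)}\le\Lambda^qw_*^2\kappa_L(t)$ for all $t\ge1$, where $q$ is an absolute constant.
\end{lemma}

\begin{proof}
Note that $\Lambda\ge2$ and $\Lambda\ge N/L$. In this proof, $X\preceq Y$ means that $X\le\Lambda^qY$ with some
absolute constant $q$. Let $\theta,\theta'\in I_L$ and $\delta=|\theta-\theta'|$, so that $L\delta\le\frac\pi2$.

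We begin with the Jost solutions beyond the cutoff. For $1\le k\le m$ and $m>N$,
$$
|D_k(\theta)-D_k(\theta')|\le L\min(1,k\delta)+L^2\delta\le3L(m\delta)^{3/4}.
$$
By (\ref{volterra}), (\ref{cutoff}) and (\ref{far}), the finite quantity
$X=\sup_{n\ge N}|f^+_n(\theta)-f^+_n(\theta')|$ satisfies $X\le\frac14X+(N\delta)^{3/4}$. Together with
(\ref{far}), this gives
\begin{equation}
\label{fholder}
\|f^\pm_n\|_L+\|1/f^\pm_n\|_L\preceq1,\qquad\pm n\ge N.
\end{equation}
Next, (\ref{volterra}) implies
$$
f^+_N-f^+_{N+1}=\sum_{m>N}e^{i(2m-2N-1)\theta}V_mf^+_m.
$$
The exponential has the norm at most $3(m/L)^{3/4}$, so $\|f^+_N-f^+_{N+1}\|_L\preceq L^{-1}$ by (\ref{cutoff})
and (\ref{fholder}). Since $\mu_+=e^{i\theta}f^+_{N+1}/f^+_N$ and $\|e^{i\theta}-1\|_L\preceq L^{-1}$, we obtain
\begin{equation}
\label{muholder}
\|\mu_\pm-1\|_L\preceq L^{-1}.
\end{equation}

Let $|n|,|m|\le N$. The resolvent identity for the finite matrices (\ref{finite}) reads
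\begin{align*}
G_{n,m}(\theta)-G_{n,m}(\theta')={}&(\om(\theta)-\om(\theta'))\sum_{|l|\le N}G_{n,l}(\theta)G_{l,m}(\theta')\\
&+\sum_\pm(\mu_\pm(\theta)-\mu_\pm(\theta'))\,G_{n,\pm N}(\theta)G_{\pm N,m}(\theta').
\end{align*}
In the first line, $|\om(\theta)-\om(\theta')|\le2\pi\delta/L\preceq L^{-2}(L\delta)^{3/4}$, and the sum over $l$ is
bounded by $\Lambda L^3w_*^2$. In the second line, we use (\ref{muholder}) and bound each product of two entries
by $\Lambda L^2w_*^2$. It follows that
\begin{equation}
\label{Gholder}
\|G_{n,m}\|_L\preceq Lw_*^2,\qquad|n|,|m|\le N.
\end{equation}

Now let $n\ge m$ be arbitrary. If $n\ge-N$ and $m\le N$, put $n'=\min(n,N)$ and $m'=\max(m,-N)$. Then
$-N\le m'\le n'\le N$, and (\ref{green}) gives
$$
G_{n,m}=\frac{\psi^+_n}{\psi^+_{n'}}\,G_{n',m'}\,\frac{\psi^-_m}{\psi^-_{m'}}.
$$
If $n\ge m>N$, we insert (\ref{scat}) into (\ref{green}) and eliminate $b/W$ by means of the same formula for
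$G_{N,N}$:
$$
G_{n,m}=\frac{i\psi^+_n\overline{\psi^+_m}}{2\sin\theta}
+\Big(G_{N,N}-\frac{i|\psi^+_N|^2}{2\sin\theta}\Big)\frac{\psi^+_n\psi^+_m}{(\psi^+_N)^2}.
$$
The case $m\le n<-N$ is the reflection of this one. We now use (\ref{fholder}), (\ref{Gholder}) and
$\|\sin\theta\|_L\preceq L^{-1}$. In every case, $G_{n,m}\sin\theta$ is a sum of at most two terms
$e^{ix\theta}F(\theta)$ with $x\in\Z$ and $\|F\|_L\preceq w_*^2$. The same is true of its complex conjugate.
The bound (\ref{osc1}) in Appendix B, applied to each term, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
The left side of (\ref{mainA}) never exceeds $1$, so let $t\ge1$. Increasing $c$ if necessary, we assume that
$c=\beta(\beta+1)$ with $\frac16\le\beta<\frac12$. Then $\gamma(c)=\frac12-\beta$, and $\beta=\frac16$ corresponds
to $c=\frac7{36}$. By Lemma \ref{resA}, we can apply Lemma \ref{block} with $N=N_0L$ and
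$w_n=C(N/\jb n)^\beta$. Since $2\beta<1$, the number $\Lambda$ is bounded uniformly in $L$. Hence
\begin{equation}
\label{blockbound}
\|U_L(t)\|_{B(1,\infty)}\le CL^{2\beta}\kappa_L(t).
\end{equation}
Because $0<2\beta<1$, summation over the powers of two gives two geometric series:
\begin{equation}
\label{sum}
\sum_L\|U_L(t)\|_{B(1,\infty)}\le C\Big(t^{-1/3}+t^{-1/2}\sum_{L\le\sqrt t}L^{2\beta}
+\sum_{L>\sqrt t}L^{2\beta-1}\Big)\le Ct^{\beta-1/2}.
\end{equation}
This bounds the part $\theta\le\frac\pi2$ of (\ref{stone}). The other part is covered by property 5.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Let $V$ be regular. By Lemma \ref{resB}, we can apply Lemma \ref{block} with $w_n^2=C_\ve L^\ve$, and then
$\Lambda\le C_\ve'L^{2\ve}$. Choose $\ve$ so that $(2q+1)\ve\le\frac13$. Then (\ref{blockbound}) holds with
$\beta=\frac16$, and (\ref{global}) follows from (\ref{sum}) and property 5. The last assertion follows from
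Lemma \ref{dirichlet}.
\end{proof}

\begin{remark}
The case $c=0$ of Theorem \ref{thA} is the estimate of \cite{EKT}, which contains those of \cite{CT,PS}.
Theorem \ref{thA} also gives (\ref{global}) if $|V_n|\le\frac7{36}n^{-2}+|\tilde V_n|$ for $n\ne0$ with
$\tilde V\in l^1_1$, and thus for every $V_n={\rm o}(n^{-2})$. Theorem \ref{thB} covers inverse-square tails of
any size, for which $H$ may have infinitely many eigenvalues.
\end{remark}

\section{Weighted dispersive estimates}

If $V\in l^1_1$, the iterations of (\ref{volterra}) converge for all real $\theta$, and $V$ is non-resonant if and
only if $W(0)W(\pi)\ne0$ (see Section 3 in \cite{EKT}). A derivative of the Jost solutions in $\theta$ ordinarily
costs a second moment of $V$. We avoid this loss by using (\ref{density}), which ensures that the derivative is
always accompanied by the factor $\sin\theta$.

\begin{theorem}
\label{thC}
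Fix $1\le s\le\frac76$ and $\sigma>\frac32$, and assume that $V\in l^1_s$ is non-resonant. There is a constant $C$
such that, for all $t>0$,
\begin{align}
\|e^{itH}\Pac(H)\|_{l^1_1\to l^\infty_{-1}}&\le Ct^{-4/3},\label{w1}\\
\|e^{itH}\Pac(H)\|_{B(\sigma,-\sigma)}&\le Ct^{-s-1/3}.\label{w2}
\end{align}
In particular, the estimate (\ref{local}) holds for non-resonant $V\in l^1_{7/6}$.
\end{theorem}

\begin{proof}
We may assume $t\ge4$. Put $r=s-1$, and let $\cA_r$ be the Banach algebra of functions
$F=\sum_k\hat F_ke^{ik\theta}$ with the norm $\sum_k\jb k^r|\hat F_k|$. Let $\cB_r$ consist of those $F\in\cA_r$
which are continuously differentiable outside $\pi\Z$ and for which $F'\sin\theta$ extends to an element of
$\cA_r$. It is a Banach algebra with the norm $\|F\|_{\cA_r}+\|F'\sin\theta\|_{\cA_r}$. The weighted Wiener lemma
\cite{GRS} states that $1/F\in\cA_r$ if $F\in\cA_r$ has no zeros. The same then holds in $\cB_r$, because
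$(1/F)'=-F'/F^2$.

From (\ref{volterra}) and the identity $D_k'\sin\theta=ke^{2ik\theta}-D_k\cos\theta$, we get
$\|D_k\|_{\cB_r}\le Ck^s$. Hence the iterations of (\ref{volterra}) converge in $\cB_r$ for $n\ge0$, the sum of
their norms being at most $\exp(C\|V\|_{l^1_s})$. By reflection and the difference equation, all $\psi^\pm_n$
belong to $\cB_r$, and so does $W$. The function $W$ has no real zeros, by property 1, the relation
$W(-\theta)=\overline{W(\theta)}$, and the absence of resonances. Therefore,
$$
Y_{jl}=|W|^{-2}\big(\psi^+_j\overline{\psi^+_l}+\psi^-_j\overline{\psi^-_l}\big)\in\cB_r,\qquad j,l\in\{0,1\}.
$$

Let $u^0$ and $u^1$ solve $Hu=\om u$ with $u^j_l=\delta_{j,l}$ for $j,l\in\{0,1\}$, so that
$\psi^\pm=\psi^\pm_0u^0+\psi^\pm_1u^1$. Each $u^j_n$ is a real trigonometric polynomial of degree at most $|n|$.
With $S_k=\sin k\theta/\sin\theta$, both solutions satisfy
$$
u_n=S_nu_1-S_{n-1}u_0+\sum_{0<m<n}S_{n-m}V_mu_m,\qquad n\ge1.
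$$
Since $\|S_k\|_{\cB_0}\le3k$, the numbers $x_n=\|u_n\|_{\cB_0}/n$ obey $x_n\le3+3\sum_{0<m<n}m|V_m|x_m$, and they
are bounded by Gronwall's inequality. Negative $n$ are treated by reflection. Thus
$\|u^j_n\|_{\cB_0}\le C\jb n$ for all $n$.

By (\ref{stone}) and (\ref{density}), the entry $[e^{itH}\Pac(H)]_{n,m}$ is the sum over $j,l\in\{0,1\}$ of
$$
\frac2\pi\int_0^\pi e^{it\om}PY\sin^2\theta\,d\theta
=\frac i{\pi t}\int_0^\pi e^{it\om}\big[(P\sin\theta)'\,Y+P\,Y'\sin\theta\big]d\theta,
$$
where $P=u^j_nu^l_m$ and $Y=Y_{jl}$. The boundary terms in this integration by parts vanish. Each of the two terms
in the brackets has the form $P_1Y_1$. Here $Y_1\in\cA_r$ does not depend on $n$ and $m$, while $P_1$ is a
trigonometric polynomial of degree at most $|n|+|m|+1$ with $\|P_1\|_{\cA_0}\le C\jb n\jb m$. We expand both
factors in Fourier series. The first bound in (\ref{osc2}) of Appendix B then gives (\ref{w1}).

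Suppose now that $|n|,|m|\le t/8$, so that the frequencies of $P_1$ are at most $t/2$ in modulus. We use the second
bound in (\ref{osc2}) for the frequencies $|k|\le t/2$ of $Y_1$. We use the first bound for the other frequencies,
whose coefficients have the total mass at most $Ct^{-r}$. Since $r\le\frac16$,
$$
\big|[e^{itH}\Pac(H)]_{n,m}\big|\le\frac Ct\big(t^{-1/2}+t^{-1/3-r}\big)\jb n\jb m\le Ct^{-s-1/3}\jb n\jb m.
$$
As $\sigma>\frac32$, this block of the matrix has the Hilbert--Schmidt norm at most $Ct^{-s-1/3}$ as an operator
from $l^2_\sigma$ to $l^2_{-\sigma}$. The rest of the matrix is a sum of two operators, each with the projection to
$|n|>t/8$ on one side. Their norms in $B(\sigma,-\sigma)$ are at most $Ct^{-\sigma}$, because $e^{itH}\Pac(H)$ is a
contraction in $l^2$. This proves (\ref{w2}).
\end{proof}

\begin{remark}
In \cite{EKT}, both (\ref{local}) and (\ref{w1}) are proved for $V\in l^1_2$. Theorem \ref{thC} keeps the same
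weights and lowers the condition to $l^1_{7/6}$ and $l^1_1$, respectively.
\end{remark}

\section{Sharpness of the decay conditions}

Each of the three conditions is limited by a different mechanism: a resonance at the edge, trapping between two
barriers, and reflection from a distant site at the maximal group velocity. We write
$A_V(t)=[e^{itH}\Pac(H)]_{0,0}$. Its modulus is a lower bound for all operator norms considered above.

The first example is a lattice version of the slow decay caused by threshold resonances of inverse-square
potentials, which is known in the continuous setting \cite{Wang}.

\begin{theorem}
\label{exA}
Let $\frac7{36}<c\le\frac34$. There is a potential with $0\le V_n\le cn^{-2}$ for $n\ne0$ and the following
property. If $c<\frac34$, then $\limsup_{t\to\infty}t^{\gamma(c)}|A_V(t)|>0$. If $c=\frac34$, then $A_V(t)$ is not
${\rm O}(t^{-\gamma})$ for any $\gamma>0$. In both cases, (\ref{global}) fails.
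\end{theorem}

\begin{proof}
Write $c=\beta(\beta+1)$ with $\frac16<\beta\le\frac12$. Put $u_n=\jb n^{-\beta}$ and $V_n=(\Delta u)_n/u_n$, so
that $Hu=0$. The Taylor coefficients of $(1-x)^{-\beta}$ are positive and decreasing. For $n\ne0$ and
$x=1/\jb n$, this gives
$$
0\le V_n=(1-x)^{-\beta}+(1+x)^{-\beta}-2\le\frac{cx^2}{1-x^2}\le\frac c{n^2}.
$$
For real finitely supported $\eta$, summation by parts yields the ground state representation
\begin{equation}
\label{gsr}
(u\eta,H(u\eta))=\sum_nu_nu_{n+1}(\eta_{n+1}-\eta_n)^2,
\end{equation}
so $H\ge0$. A solution of $H\psi=0$ in $l^2$ has zero Wronskian with $u$, and $u\notin l^2$. Hence $0$ is not an
eigenvalue, and the spectral measure $\nu$ of $\delta_0$ is absolutely continuous on $[0,4)$.

Let $L$ be a large integer, $\ve=L^{-2}$, $\eta_n=\max(0,1-|n|/L)$ and $\Sigma_L=\sum_{|n|\le L}u_n^2$. By
(\ref{gsr}), the vector $v=u\eta$ satisfies $(v,(H+\ve)v)\le2L^{-2}\Sigma_L$. Since $v_0=1$, the Cauchy--Schwarz
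inequality gives $(\delta_0,(H+\ve)^{-1}\delta_0)\ge L^2/(2\Sigma_L)$. On the other hand, for $\om\ge0$,
$$
\frac1{\om+\ve}\le\frac{\om+\ve}{\om^2+\ve^2}=(\re+\im)\int_0^\infty e^{-\ve t}e^{it\om}dt.
$$
We integrate this against $\nu$ over $(0,4)$ and use $(\om+\ve)^{-1}\le\frac14$ for $\om\ge4$:
$$
\frac{L^2}{2\Sigma_L}\le\frac14+\sqrt2\int_0^\infty e^{-t/L^2}|A_V(t)|\,dt.
$$
If $\beta<\frac12$, the left side is at least $C^{-1}L^{1+2\beta}$, whereas $A_V(t)={\rm o}(t^{\beta-1/2})$ would make
the right side ${\rm o}(L^{1+2\beta})$. If $\beta=\frac12$, the left side is at least $C^{-1}L^2/\log L$, whereas
$A_V(t)={\rm O}(t^{-\gamma})$ with $0<\gamma<1$ would make the right side ${\rm O}(L^{2-2\gamma})$.
\end{proof}

The second example uses the classical construction of a quasimode in a well between two barriers.

\begin{theorem}
\label{exB}
Let $\alpha>2$. There is a potential with $V_n={\rm O}(n^{-2}\log^\alpha|n|)$ such that, for every real $g\ne0$ and
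every $\gamma>0$, the operator $H_g=-\Delta+gV$ satisfies
$$
\limsup_{t\to\infty}t^\gamma\|e^{itH_g}\Pac(H_g)\|_{B(1,\infty)}=\infty.
$$
This potential satisfies (\ref{classB}) and belongs to $l^1_s$ for all $s<1$.
\end{theorem}

\begin{proof}
For each $L=4^k$, $k\ge1$, put $V_n=L^{-2}\log^\alpha L$ on $(L,2L]\cup[3L,4L)$. Let $V_n=0$ at all other sites.
By property 5, it suffices to treat $g>0$. Let $E$ be the lowest eigenvalue of $H_g$ on $(L,4L)$ with zero boundary
values, and let $u$ be its eigenvector, normalized in $l^2$ and extended by zero. Comparison with the free
Dirichlet problems on $(L,4L)$ and $(2L,3L)$ gives $\om(\frac\pi{3L})\le E\le\om(\frac\pi L)$.

For large $L$, define $\tau>0$ by $2\cosh\tau=2+gL^{-2}\log^\alpha L-E$. Then
$L\tau\sim\sqrt g\,(\log L)^{\alpha/2}$. In the left barrier, $u_{L+l}=u_{L+1}\sinh(l\tau)/\sinh\tau$ for
$0\le l\le L$, and thus $|u_{L+1}|\le\sinh\tau/\sinh(L\tau)$. The same bound holds for $u_{4L-1}$. Since $\alpha>2$,
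$$
\ve_L:=\|(H_g-E)u\|_{l^2}=\big(|u_{L+1}|^2+|u_{4L-1}|^2\big)^{1/2}
$$
decays faster than every power of $L$. By the spectral theorem, $\|u-\Pac(H_g)u\|_{l^2}\le\ve_L/E$ and
$\|e^{itH_g}u-e^{itE}u\|_{l^2}\le t\ve_L$. For $t=L^{2/\gamma}$ and large $L$, it follows that
$|(u,e^{itH_g}\Pac(H_g)u)|\ge\frac12$. Since $\|u\|_{l^1}^2\le3L$, we conclude that
$t^\gamma\|e^{itH_g}\Pac(H_g)\|_{B(1,\infty)}\ge L/6$.
\end{proof}

In the last example, we pass from a large first Born term to a single bad potential by a category argument.
A related strategy was used by Goldberg and Visan \cite{GV} in higher dimensions.

\begin{theorem}
\label{exC}
Let $1\le s<\frac76$ and $\gamma>s+\frac13$. There is a non-resonant $V\in l^1_s$ for which $A_V(t)$ is not
${\rm O}(t^{-\gamma})$. In particular, (\ref{local}) can fail in $l^1_s$, for all $\sigma$ at once.
\end{theorem}

\begin{proof}
By (\ref{volterra}), the numbers $W(0)$ and $W(\pi)$ depend continuously on $V\in l^1_s$. Hence the set $\Omega$ of
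non-resonant potentials is open in the real space $l^1_s$. It contains $V=\delta_0$. Suppose that
$A_V(t)={\rm O}(t^{-\gamma})$ for every $V\in\Omega$.

Fix a real $\chi\in C_0^\infty(1,3)$ with $\chi(2)=1$, and put $B_V(t)=[e^{itH}\chi(H)]_{0,0}$. This is the
convolution of $A_V$ with a Schwartz function, and $A_V(-t)=\overline{A_V(t)}$. Therefore
$B_V(t)={\rm O}(t^{-\gamma})$. For each $t$, the map $V\mapsto B_V(t)$ is continuous. By the Baire theorem, there is
an open ball in $\Omega$ on which $|B_V(t)|\le Ct^{-\gamma}$ for all $t\ge1$ with a single constant $C$. Take a
finitely supported $V$ in this ball. For some $\ve>0$ and all integers $L\ge1$, the ball also contains
$\tilde V=V+\lambda\delta_L$ with $\lambda=\ve L^{-s}$.

Let $L$ lie to the right of the support of $V$. Then $G_{0,L}=e^{iL\theta}\psi^-_0/W$, and
$|G_{L,L}|\le1/\sin\theta$ by (\ref{Grho}). The Green function of $\tilde V$ satisfies
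$\tilde G_{0,0}=G_{0,0}-\lambda G_{0,L}^2/(1+\lambda G_{L,L})$. At the time $t=L$, we obtain
$$
B_{\tilde V}(L)-B_V(L)=-\lambda\int_0^\pi e^{iL\om}\im\big(e^{2iL\theta}h(\theta)\big)d\theta+{\rm O}(\lambda^2),
\qquad h=\frac2\pi\,\chi(\om)\Big(\frac{\psi^-_0}W\Big)^2\sin\theta.
$$
The function $h\in C_0^\infty(0,\pi)$ does not depend on $L$, and $h(\frac\pi2)\ne0$ by property 1. The phase
$\om+2\theta$ has no critical points. The phase $\om-2\theta$ has the single critical point $\frac\pi2$, where its
second derivative vanishes and its third derivative equals $-2$. By the stationary phase expansion at a cubic
critical point \cite[Chapter VIII, \S1.3]{Stein}, the modulus of the integral is asymptotic to
$\pi\,{\rm Ai}(0)\,|h(\frac\pi2)|L^{-1/3}$, where ${\rm Ai}(0)>0$ is the value of the Airy function. Hence
$L^{-s-1/3}\le C(L^{-\gamma}+L^{-2s})$ for all large $L$, which is false.
\end{proof}

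\appendix
\section{Properties of regular potentials}

The following lemma is used in the proofs of Lemma \ref{resB} and Theorem \ref{thB}. Its second part rests on the
Birman--Schwinger principle and an eigenvalue count of Bargmann type.

\renewcommand{\thelemma}{A}
\begin{lemma}
\label{dirichlet}
{\rm (i)} Let $V$ be regular with the exponent $p$, and let $M=2^j$ be large. Then $-\Delta_M+V$ is invertible, and
the entries of its inverse are bounded by $2j^pM$.

{\rm (ii)} Let $V$ satisfy (\ref{classB}) with $0\le\alpha<2$. Then the set of $g\in\R$ for which $gV$ is not regular
has Hausdorff dimension zero.
\end{lemma}

\begin{proof}
Let $X$ be the Hilbert space of sequences supported in $|n|<M$ with the norm
$\|u\|_X^2=\sum_n|u_{n+1}-u_n|^2$. The operator $K=(-\Delta_M)^{-1}V$ is self-adjoint in $X$, with the quadratic form
$\sum_nV_n|u_n|^2$. The matrix $-\Delta_M+gV$ has the eigenvalue $4$ exactly when $-\Delta_M-gV$ is singular.
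Therefore, $\Gamma_M(V)$ consists of the numbers $\pm1/k$, where $k$ runs over the nonzero eigenvalues of $K$.

(i) Suppose that an eigenvalue $k$ satisfies $|1+k|<\frac12j^{-p}$. Then $|k|>\frac12$, and the point $-1/k$ of
$\Gamma_M(V)$ is at a distance less than $j^{-p}$ from $1$. This is excluded, so $\|(1+K)^{-1}\|\le2j^p$. The vector
$e_n=(-\Delta_M)^{-1}\delta_n$ represents the functional $u\mapsto u_n$ in $X$, and $\|e_n\|_X^2\le M$ by the
Cauchy--Schwarz inequality. The claim follows from
$$
[(-\Delta_M+V)^{-1}]_{n,m}=(e_n,(1+K)^{-1}e_m)_X.
$$

(ii) On the hyperplane $u_0=0$, we have $|u_n|^2\le|n|\,\|u\|_X^2$. The compression of $K$ to this hyperplane is thus
a sum of rank-one operators of norms at most $|nV_n|$. Its trace norm is at most $\sum_{|n|<M}|nV_n|\le Cj^3$ for
$M=2^j$. Fix $T\ge1$. By interlacing, $K$ has at most $2+2CTj^3$ eigenvalues of modulus at least $1/(2T)$. Hence
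$\Gamma_{2^j}(V)\cap[-2T,2T]$ has at most $C_Tj^3$ points.

The zero potential is regular. Let $0<|g|\le T$ and assume that $gV$ is not regular. Since
$\Gamma_M(gV)=g^{-1}\Gamma_M(V)$, for every $p>0$ there are infinitely many $j$ such that $g$ is within $Tj^{-p}$ of
$\Gamma_{2^j}(V)\cap[-2T,2T]$. For every $j_0$, the set of these $g$ is therefore covered by a family containing, for
each $j\ge j_0$, at most $C_Tj^3$ intervals of length $2Tj^{-p}$. Given $d>0$, choose $p>4/d$. Then
$\sum_{j\ge j_0}j^{3-pd}\to0$ as $j_0\to\infty$, so the $d$-dimensional Hausdorff measure of the set is zero.
Since $d$ and $T$ are arbitrary, the lemma is proved.
\end{proof}

\section{Bounds on oscillatory integrals}

We rely on two classical results, found in \cite[Chapter VIII, \S1.2]{Stein} and \cite[Chapter I, \S6]{Katz}.

\medskip
{\bf Van der Corput Lemma:} {\em Let $\varphi$ be real and smooth, with $|\varphi^{(k)}|\ge\lambda>0$ on an interval
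$I$. If $k=1$, let $\varphi'$ be monotone. Then $|\int_Ie^{i\varphi}d\theta|\le c_k\lambda^{-1/k}$, where $c_k$ depends
only on $k$.}

\medskip
{\bf Bernstein Theorem:} {\em If a $2\pi$-periodic function is H\"older continuous with an exponent greater than
$\frac12$, then the sum of the moduli of its Fourier coefficients is bounded by its H\"older norm times a constant
depending only on the exponent.}

\medskip
The device of expanding the amplitude in an absolutely convergent Fourier series before applying the van der Corput
lemma is taken from Section 5 in \cite{EKT}; see also \cite{GS}.

\renewcommand{\thelemma}{B}
\begin{lemma}
\label{osc}
There is an absolute constant $C$ such that, for $t\ge1$ and $x\in\R$,
\begin{equation}
\label{osc1}
\left|\int_{I_L}e^{it\om(\theta)+ix\theta}F(\theta)\,d\theta\right|\le C\kappa_L(t)\|F\|_L
\end{equation}
and
\begin{equation}
\label{osc2}
\left|\int_0^\pi e^{it\om(\theta)+ix\theta}d\theta\right|\le
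\begin{cases}Ct^{-1/3}&\mbox{for all }x,\\ Ct^{-1/2}&\mbox{for }|x|\le t.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi=t\om(\theta)+x\theta$. On $[0,\frac\pi4]$ and $[\frac{3\pi}4,\pi]$, we have $|\varphi''|\ge\sqrt2\,t$. On
$[\frac\pi4,\frac{3\pi}4]$, we have $|\varphi'''|\ge\sqrt2\,t$. If $|x|\le t$, then also $\varphi'\ge(\sqrt2-1)t$ on the
latter interval, and $\varphi'$ is monotone on each of its halves. The van der Corput lemma gives (\ref{osc2}).
Together with the trivial bound by the length of $I_L$, it also gives (\ref{osc1}) for $F=1$.

For general $F$, extend the function $y\mapsto F(y/(2L))$ from $[\pi,2\pi]$ to an even $2\pi$-periodic function. Its
H\"older norm with the exponent $\frac34$ is at most $C\|F\|_L$. By the Bernstein theorem,
$F(\theta)=\sum_kb_ke^{2ikL\theta}$ on $I_L$ with $\sum_k|b_k|\le C\|F\|_L$. We apply the case $F=1$, with $x+2kL$ in
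place of $x$, to each term.
\end{proof}

\end{document}
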